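\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\boR}{\mathbb R}
\newcommand{\boL}{\mathbb L}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}
\newcommand{\modl}{{\operatorname{\mathsf{--mod}}}}
\newcommand{\sico}{{\mathsf{sico}}}
\newcommand{\sictr}{{\mathsf{sictr}}}
\newcommand{\rop}{{\mathrm{op}}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
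\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Double duals and covariant duality]{Double character duals and
a short proof \\ of covariant Serre--Grothendieck duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We give a short proof of Positselski's theorem that a relative dualizing
complex for ring homomorphisms $A\to R$ and $B\to S$ induces
an equivalence between the semicoderived category of $R$-modules and
the semicontraderived category of $S$-modules.
 The hypotheses and the functors are those of the original theorem.
 The main tool is a finite injective resolution of fp-injective modules
which is an exact functor of the module.
 We use neither derived categories of exact categories nor
the finiteness of the projective dimensions of flat modules.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
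\medskip

\subsection{{}}
 Besides the classical contravariant duality, a dualizing complex $D^\bu$
gives a covariant one.
 Iyengar and Krause~\cite{IK} showed that over Noetherian rings
the tensor product with $D^\bu$ identifies the homotopy categories of
projective and of injective modules.
 Positselski extended this to a left coherent ring $A$ and a right
coherent ring $B$, provided that fp-injective $A$-modules have finite
injective dimensions \cite[Theorem~4.5]{Pfp}.
 The main result of his paper, \cite[Theorem~5.6]{Pfp}, is a relative
version: for flat ring homomorphisms $A\to R$ and $B\to S$ with
a relative dualizing complex $D^\bu\to T^\bu$, the functors
$\boR\Hom_R(T^\bu,{-})$ and $T^\bu\ot_S^\boL{-}$ are inverse equivalences
$$
 \sD^\sico_A(R\modl)\simeq\sD^\sictr_B(S\modl).
$$
 We reprove it here as Theorem~\ref{main}.

\subsection{{}}
 The delicate point is to show that the derived tensor product is well
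defined, because contraacyclic complexes are generated using infinite
products, and tensor products do not commute with these.
 In~\cite{Pfp} this takes three theorems:
\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item the contraderived category of $B$-modules is equivalent to that of
the exact category of flat $B$-modules (\cite[Theorem~4.4(a)]{Pfp},
quoted there from earlier work such as~\cite{Pcosh});
\item the existence of $D^\bu$ bounds the projective dimensions of flat
$B$-modules \cite[Proposition~4.3]{Pfp};
\item in an exact category of finite homological dimension,
contraacyclic complexes are absolutely acyclic \cite[Remark~2.1]{Psemi}.
\end{enumerate}
 One then constructs two adjoint pairs of derived functors, absolute and
relative, and compares their units and counits.

 We replace (I--III) by two observations, each with a proof of a few
lines.
 First, a contraacyclic complex of flat modules has flat modules of
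cocycles.
 Second, iterated double character duals give a finite injective
resolution $I(M)$ of an fp-injective module $M$ which is an \emph{exact}
functor of~$M$.
 Together they show that $I(D^\bu\ot_BF^\bu)$ is contractible for every
contraacyclic complex of flat modules $F^\bu$, with no use of duality
(Corollary~\ref{tensor-coacyclic}).

 The functor $I$ also replaces the finite resolutions of complexes and
bicomplexes in \cite[Theorems~2.4, 4.5, and~5.2]{Pfp}, since natural
quasi-isomorphisms for single modules now pass to complexes
automatically.
 The outcome is one criterion, Theorem~\ref{criterion}: for $F^\bu$
termwise flat and $J^\bu$ termwise injective, a morphism
$D^\bu\ot_BF^\bu\to J^\bu$ has coacyclic cone if and only if its adjoint
has contraacyclic cone.
 The criterion transfers to $T^\bu$, where it gives both the existence
of the derived functors and the fact that they are inverse.

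\subsection{{}}
 The ingredients are known; what is offered here is the shorter route
through them.
 From~\cite{Pfp} we keep the computations with single modules
(Lemmas~4.1--4.2 there, our Lemmas~\ref{evaluation}(a,b)
and~\ref{unit-counit}), the resolution of complexes by infinite
totalization, and the idea of restricting scalars to $A$ and~$B$.
 Lemma~\ref{totalization} is standard, see~\cite[Section~2.1]{Psemi}.
 Proposition~\ref{flat-cocycles} is a special case of one implication
in Neeman's \cite[Theorem~8.6]{Nee}, and the test complexes in its proof
go back to J\o rgensen~\cite{Jor}.
 The resolution by double duals is the usual pure-injective resolution;
for double duals over coherent rings see Cheatham and Stone~\cite{CS}.
 The connection between purity and coderived categories was developed
by \v S\v tov\'\i\v cek~\cite{Sto}.
 The form of the criterion is borrowed from
Quillen~\cite[Section~I.4]{Qui}.

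 Positselski later treated relative dualizing complexes in the wider
framework of pseudo-dualizing complexes, in~\cite[Sections~7--9]{Pps}
and, for torsion modules, in~\cite[Section~16]{Ptors}.
 That approach goes through classes of modules of Auslander and Bass type
and a construction of derived functors which occupies an appendix
of~\cite{Pps}.
 We make no claim about those generalizations.

 No result of the papers just mentioned is assumed below.
 We use only textbook homological algebra, including the facts on
coherent rings and Verdier quotients recalled at the beginning of
Sections~\ref{double-duals} and~\ref{semiderived}.

\Section{Coacyclic and Contraacyclic Complexes}

 Modules are left modules and complexes are unbounded unless stated
otherwise.
 In this section $A$ is any ring, and $\Hot(A\modl)$ is the homotopy
category of complexes of $A$-modules.

 The \emph{coacyclic} complexes form the smallest triangulated
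subcategory of $\Hot(A\modl)$ which contains the total complexes of
short exact sequences of complexes and is closed under direct sums.
 Replacing direct sums by products, one gets the \emph{contraacyclic}
complexes.
 Complexes of both kinds are acyclic.
 Call a morphism a \emph{co-equivalence} if its cone is coacyclic, and
a \emph{contra-equivalence} if its cone is contraacyclic.
 Both classes of morphisms have the two-out-of-three property.
 For a short exact sequence $0\to K^\bu\to L^\bu\to M^\bu\to0$, the map
$\operatorname{cone}(K^\bu\to L^\bu)\to M^\bu$ belongs to both classes.
 So if two terms of the sequence are coacyclic (or contraacyclic), then
the third one is too.

\begin{lem} \label{totalization}
\textup{(a)} The total complex of a finite exact sequence of complexes is
both coacyclic and contraacyclic. \par
\textup{(b)} The direct sum totalization\/ $\Tot^\oplus$ of an exact
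sequence of complexes\/ $0\to M_0^\bu\to M_1^\bu\to\dotsb$ is
coacyclic. \par
\textup{(c)} The product totalization\/ $\Tot^\Pi$ of an exact sequence
of complexes\/ $\dotsb\to M_1^\bu\to M_0^\bu\to0$ is contraacyclic. \par
\textup{(d)} A coacyclic complex of injective modules is contractible.
\end{lem}

\begin{proof}
 In~(b), put $Z_k^\bu=\ker(M_k^\bu\to M_{k+1}^\bu)$ and let $X_k^\bu$ be
the total complex of $M_0^\bu\to\dotsb\to M_{k-1}^\bu\to Z_k^\bu$.
 Then $X_0^\bu=0$, and $X_{k+1}^\bu/X_k^\bu$ is contractible, being
a shifted cone of the isomorphism $M_k^\bu/Z_k^\bu\to Z_{k+1}^\bu$.
 Hence every $X_k^\bu$ is coacyclic and contraacyclic, which proves~(a).
 The telescope sequence
$0\to\bigoplus X_k^\bu\to\bigoplus X_k^\bu\to\bigcup X_k^\bu\to0$
proves~(b).

 In~(c), truncating by cokernels gives a tower of surjections
$Y_{k+1}^\bu\to Y_k^\bu$ with contractible kernels and $Y_0^\bu=0$,
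whose limit is the product totalization.
 Now use the exact sequence
$0\to\varprojlim Y_k^\bu\to\prod Y_k^\bu\to\prod Y_k^\bu\to0$.

 For a complex of injectives $J^\bu$, the functor $\Hom_A({-},J^\bu)$ is
exact and turns direct sums into products, so it takes coacyclic
complexes to acyclic ones.
 Applying it to $J^\bu$ itself gives~(d).
\end{proof}

 Let $\sE$ be an additive category of modules over some ring.
 A \emph{bounded functor} on $\sE$ is an additive functor $U$ from $\sE$
to complexes of $A$-modules such that all but finitely many of its
components $U^k$ vanish.
 For a complex $X^\bu$ in $\sE$, let $U(X^\bu)$ be the total complex of
the finite complex of complexes $k\mapsto U^k(X^\bu)$.
 With the usual signs, this extension respects cones, homotopies, natural
transformations, and composition of functors.
 For the tensor product with, or Hom from, a finite complex of bimodules
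it gives the usual functors on complexes.

\begin{lem} \label{termwise}
 Let $U\to V$ be a morphism of bounded functors which is
a quasi-isomorphism on every object of\/~$\sE$.
 Then $U(X^\bu)\to V(X^\bu)$ is a co-equivalence and a contra-equivalence
for every complex $X^\bu$ in\/~$\sE$.
\end{lem}

\begin{proof}
 Let $W$ be the cone of $U\to V$.
 The complexes $W^k(X^\bu)$ form a finite exact sequence, so
Lemma~\ref{totalization}(a) applies.
\end{proof}

\Section{Fp-Injective Modules and Double Duals} \label{double-duals}

 From now on, $A$ is a left coherent ring and $B$ is a right coherent
ring.
 Thus finitely presented left $A$-modules are closed under kernels,
cokernels, and extensions, and so are finitely presented right
$B$-modules.
 A left $B$-module, or a right $A$-module, is flat as soon as tensoring
with it is exact on finitely presented modules.
 Products of flat left $B$-modules are flat~\cite[Theorem~2.1]{Cha}.

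 An $A$-module $M$ is \emph{fp-injective} if $\Ext^1_A(X,M)=0$ for all
finitely presented~$X$.
 Since the syzygies of $X$ can be chosen finitely presented, the higher
$\Ext$ groups then vanish as well, and an equivalent condition is that
$\Hom_A({-},M)$ be exact on finitely presented modules.
 Hence fp-injective modules are closed under direct sums and cokernels of
monomorphisms.
 For an abelian group $M$, put $M^+=\Hom_\boZ(M,\boQ/\boZ)$.

\begin{lem} \label{evaluation}
 Let $E$ be an $A$-$B$-bimodule, $F$ a flat $B$-module, and $J$
an injective $A$-module. \par
\textup{(a)} If $E$ is fp-injective over $A$, then so is $E\ot_BF$. \par
\textup{(b)} If $E$ is fp-injective over $B$, then\/ $\Hom_A(E,J)$ is
a flat $B$-module. \par
\textup{(c)} If $M$ is an fp-injective $A$-module, then $M^{++}$ is
injective.
\end{lem}

\begin{proof}
 For a finitely presented left $A$-module $X$ and a finitely presented
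right $B$-module $N$, there are natural maps
\begin{align*}
 \Hom_A(X,E)\ot_BF&\rarrow\Hom_A(X,\,E\ot_BF), \\
 N\ot_B\Hom_A(E,J)&\rarrow\Hom_A(\Hom_{B^\rop}(N,E),J), \\
 M^+\ot_AX&\rarrow\Hom_A(X,M)^+.
\end{align*}
 They are bijective when $X$ and $N$ are free of finite rank, and so in
general, by taking finite presentations.
 The first two give (a) and~(b).
 The third shows that $M^+$ is flat, so
$\Hom_A({-},M^{++})\simeq(M^+\ot_A{-})^+$ is exact.
\end{proof}

 For the rest of the paper we assume that \emph{every fp-injective
$A$-module has finite injective dimension}.
 These dimensions have a common bound~$n$, for otherwise a direct sum of
fp-injective modules would have infinite injective dimension.

\begin{prop} \label{exact-resolution}
 Abelian groups have a functorial resolution
$$
 0\rarrow M\overset\rho\rarrow I^0(M)\rarrow\dotsb\rarrow I^n(M)\rarrow0
$$
in which every functor $I^k$ is additive and exact, and takes
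fp-injective $A$-modules to injective $A$-modules.
\end{prop}

\begin{proof}
 The functor $M\mapsto M^{++}$ is exact and the natural map
$M\to M^{++}$ is injective, so $C(M)=M^{++}/M$ is an exact functor by
the snake lemma.
 Splicing gives the exact sequence
$$
 0\to M\to M^{++}\to(CM)^{++}\to\dotsb\to(C^{n-1}M)^{++}\to C^nM\to0,
$$
which we take as the definition of $I^0$, \dots, $I^n$.
 Let $M$ be an fp-injective $A$-module.
 By Lemma~\ref{evaluation}(c) and induction, each $C^kM$ is fp-injective
and each $(C^kM)^{++}$ is injective.
 Finally, $\Ext_A^1({-},C^nM)\simeq\Ext_A^{n+1}({-},M)=0$.
\end{proof}

 Being additive, $I$ acts as a bounded functor on modules over any ring,
compatibly with restriction of scalars.
 By Lemma~\ref{termwise}, the morphism $\rho\colon M^\bu\to I(M^\bu)$ is
a co-equivalence for every complex~$M^\bu$.

\begin{prop} \label{flat-cocycles}
 A contraacyclic complex $F^\bu$ of flat $B$-modules has flat modules of
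cocycles.
\end{prop}

\begin{proof}
 Let $N$ be a finitely presented right $B$-module, and $Q_\bu\to N$
a resolution by free modules of finite rank.
 The functor $Y^\bu\mapsto\Tot^\Pi(Q_\bu\ot_BY^\bu)$ on complexes of
$B$-modules is exact and preserves cones, homotopies, and products.
 So it takes contraacyclic complexes to acyclic ones.
 By flatness, the sequence of complexes
$$
 \dotsb\rarrow Q_1\ot_BF^\bu\rarrow Q_0\ot_BF^\bu\rarrow
 N\ot_BF^\bu\rarrow0
$$
is exact.
 By Lemma~\ref{totalization}(c) over $\boZ$, the map
$\Tot^\Pi(Q_\bu\ot_BF^\bu)\to N\ot_BF^\bu$ is a quasi-isomorphism, so
$N\ot_BF^\bu$ is acyclic.
 Since $F^\bu$ is acyclic, its module of cocycles $Z^p$ has the flat
resolution $\dotsb\to F^{p-2}\to F^{p-1}$.
 Thus $\Tor_1^B(N,Z^p)=H^{p-2}(N\ot_BF^\bu)=0$ for all such~$N$.
\end{proof}

\begin{cor} \label{tensor-coacyclic}
 Let $D^\bu$ be a finite complex of $A$-$B$-bimodules which are
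fp-injective over $A$, and $F^\bu$ a contraacyclic complex of flat
$B$-modules.
 Then $I(D^\bu\ot_BF^\bu)$ is contractible, and so $D^\bu\ot_BF^\bu$ is
coacyclic.
\end{cor}

\begin{proof}
 By Proposition~\ref{flat-cocycles}, the complex $F^\bu$ is spliced from
short exact sequences of flat modules.
 By Lemma~\ref{evaluation}(a) and Proposition~\ref{exact-resolution},
the functor $I^k(D^j\ot_B{-})$ takes these to short exact sequences of
injective modules, which split.
 So each $I^k(D^j\ot_BF^\bu)$ is contractible, and $I(D^\bu\ot_BF^\bu)$
is built from finitely many such complexes by shifts and cones.
\end{proof}

\Section{Dualizing Complexes and Adjoint Morphisms}

 Following~\cite[Section~4]{Pfp}, a \emph{dualizing complex} is a finite
complex of $A$-$B$-bimodules $D^\bu$ such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item each $D^j$ is fp-injective over $A$ and over $B$;
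\item each $H^j(D^\bu)$ is finitely presented over $A$ and over $B$;
\item the actions of the two rings induce graded isomorphisms
$A\simeq\Ext^*_{B^\rop}(D^\bu,D^\bu)$ and
$B^\rop\simeq\Ext^*_A(D^\bu,D^\bu)$.
\end{enumerate}
 Here $\Ext$ denotes morphisms in the ordinary derived category.
 Fix such a complex, and put
$$
 \Phi=D^\bu\ot_B{-},\qquad \Psi=\Hom_A(D^\bu,{-}).
$$
 Write $f^\sharp\colon F^\bu\to\Psi J^\bu$ for the adjoint of a morphism
$f\colon\Phi F^\bu\to J^\bu$, and $\varepsilon$ for the counit of
the adjunction.

\begin{lem} \label{unit-counit}
\textup{(a)} For a flat $B$-module $F$, the map
$\rho^\sharp\colon F\to\Psi I\Phi F$ is a quasi-isomorphism. \par
\textup{(b)} For an injective $A$-module $J$, the map
$\varepsilon\colon\Phi\Psi J\to J$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
 There is a quasi-isomorphism $L^\bu\to D^\bu$ from a bounded above
complex of free $A$-modules of finite rank.
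 Indeed, construct it by descending induction: the cone of
$L^{>m}\to D^\bu$ has finitely presented cohomology by~(ii) and
coherence, so finitely many free generators in degree~$m$ suffice to
kill its~$H^m$.
 Let $Q^\bu\to D^\bu$ be a similar resolution by right $B$-modules.
 By~(iii), the maps $B\to\Hom_A(L^\bu,D^\bu)$ and
$A\to\Hom_{B^\rop}(Q^\bu,D^\bu)$ are quasi-isomorphisms of complexes of
right $B$-modules and left $A$-modules, respectively.

 Part~(a).
 Since $I\Phi F$ is a finite complex of injectives, the map
$\Psi I\Phi F\to\Hom_A(L^\bu,I\Phi F)$ is a quasi-isomorphism.
 Its composition with $\rho^\sharp$ equals
$$
 F\rarrow\Hom_A(L^\bu,D^\bu)\ot_BF\simeq\Hom_A(L^\bu,\Phi F)
 \rarrow\Hom_A(L^\bu,I\Phi F).
$$
 Both arrows are quasi-isomorphisms, the first because $F$ is flat, and
the second because $L^\bu$ is a bounded above complex of projectives.

 Part~(b).
 By Lemma~\ref{evaluation}(b), $\Psi J$ is a finite complex of flat
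modules, so $Q^\bu\ot_B\Psi J\to\Phi\Psi J$ is a quasi-isomorphism.
 Its composition with $\varepsilon$ equals
$$
 Q^\bu\ot_B\Psi J\simeq\Hom_A(\Hom_{B^\rop}(Q^\bu,D^\bu),J)
 \rarrow\Hom_A(A,J)=J,
$$
which is a quasi-isomorphism because $J$ is injective.
\end{proof}

\begin{thm} \label{criterion}
 Let $F^\bu$ be a complex of flat $B$-modules and $J^\bu$ a complex of
injective $A$-modules.
 A morphism $f\colon\Phi F^\bu\to J^\bu$ is a co-equivalence if and only
if $f^\sharp\colon F^\bu\to\Psi J^\bu$ is a contra-equivalence.
\end{thm}

\begin{proof}
 By Lemmas~\ref{unit-counit} and~\ref{termwise}, the morphism
$\rho_{\Phi F}^\sharp\colon F^\bu\to\Psi I\Phi F^\bu$ is
a contra-equivalence and $\varepsilon\colon\Phi\Psi J^\bu\to J^\bu$ is
a co-equivalence.

 Suppose $f$ is a co-equivalence.
 We have $\rho_J\circ f=I(f)\circ\rho_{\Phi F}$.
 So $\rho_J$ and $I(f)$ are co-equivalences between complexes of
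injectives, hence homotopy equivalences by Lemma~\ref{totalization}(d).
 The adjoint equation
$\Psi(\rho_J)\circ f^\sharp=\Psi I(f)\circ\rho_{\Phi F}^\sharp$ shows
that $f^\sharp$ is a contra-equivalence.

 Suppose $f^\sharp$ is a contra-equivalence.
 Its cone consists of flat modules by Lemma~\ref{evaluation}(b), so
$\Phi(f^\sharp)$ is a co-equivalence by
Corollary~\ref{tensor-coacyclic}.
 Hence so is $f=\varepsilon\circ\Phi(f^\sharp)$.
\end{proof}

\Section{Semiderived Categories and the Duality Theorem}
\label{semiderived}

 Let $A\to R$ and $B\to S$ be ring homomorphisms, with $R$ flat as
a right $A$-module and $S$ flat as a left $B$-module.
 Then free $S$-modules are $B$-flat.
 Injective $R$-modules $K$ are $A$-injective, since
$\Hom_A({-},K)\simeq\Hom_R(R\ot_A{-},\,K)$.

 A morphism of complexes of $R$-modules is a \emph{weak equivalence} if
it is a co-equivalence over~$A$.
 A morphism of complexes of $S$-modules is a \emph{weak equivalence} if
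it is a contra-equivalence over~$B$.
 The \emph{semicoderived category} $\sD^\sico_A(R\modl)$ and
the \emph{semicontraderived category} $\sD^\sictr_B(S\modl)$ are
the Verdier quotients of $\Hot(R\modl)$ and $\Hot(S\modl)$ obtained by
inverting the weak equivalences.

 We recall two facts about such quotients~\cite[Section~10.2]{KS}.
 Let $\sN$ and $\sE$ be full triangulated subcategories of
a triangulated category~$\sK$.
 The morphisms with cone in $\sN$ satisfy both Ore conditions.
 If every object of $\sK$ has such a morphism to an object of $\sE$, or
if every object has one from an object of $\sE$, then
$\sE/(\sE\cap\sN)\to\sK/\sN$ is an equivalence.

 Let $\sJ\subset\Hot(R\modl)$ consist of the complexes of $A$-injective
$R$-modules, and $\sF\subset\Hot(S\modl)$ of the complexes of $B$-flat
$S$-modules.

\begin{lem} \label{resolutions}
\textup{(a)} Every complex of $R$-modules has a weak equivalence to
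an object of\/~$\sJ$. \par
\textup{(b)} Every complex of $S$-modules has a weak equivalence from
an object of\/~$\sF$.
\end{lem}

\begin{proof}
 Any complex $M^\bu$ embeds in a complex of injective $R$-modules: embed
each $M^p$ in an injective $K^p$, and use the contractible complex with
terms $K^p\oplus K^{p+1}$.
 Iterating gives an exact sequence
$0\to M^\bu\to K_0^\bu\to K_1^\bu\to\dotsb$.
 The terms of $\Tot^\oplus(K_\bu^\bu)$ are fp-injective over~$A$.
 By Lemma~\ref{totalization}(b) and Proposition~\ref{exact-resolution},
the composition
$M^\bu\to\Tot^\oplus(K_\bu^\bu)\to I(\Tot^\oplus(K_\bu^\bu))$ proves~(a).

 Dually, a complex of $S$-modules $N^\bu$ has a resolution
$\dotsb\to P_1^\bu\to P_0^\bu\to N^\bu\to0$ by complexes of free modules.
 The terms of $\Tot^\Pi(P_\bu^\bu)$ are products of flat $B$-modules,
hence $B$-flat, and Lemma~\ref{totalization}(c) proves~(b).
\end{proof}

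 Following~\cite[Section~5]{Pfp}, a \emph{relative dualizing complex} is
a morphism of complexes of $A$-$B$-bimodules $D^\bu\to T^\bu$, where
$D^\bu$ is a dualizing complex and $T^\bu$ is a finite complex of
$R$-$S$-bimodules, such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\setcounter{enumi}{3}
\item each $\Hom_R(T^j,{-})$ preserves short exact sequences of
$A$-injective $R$-modules, and each $T^j\ot_S{-}$ preserves short exact
sequences of $B$-flat $S$-modules;
\item the induced maps $R\ot_AD^\bu\to T^\bu$ and $D^\bu\ot_BS\to T^\bu$
are quasi-isomorphisms.
\end{enumerate}
 Condition~(iv) spells out the weak relative projectivity and flatness
of~\cite{Pfp}.
 Put $\Phi_T=T^\bu\ot_S{-}$ and $\Psi_T=\Hom_R(T^\bu,{-})$.
 The morphism $D^\bu\to T^\bu$ induces natural maps
$\alpha\colon\Phi F\to\Phi_TF$ over $A$ and
$\beta\colon\Psi_TJ\to\Psi J$ over~$B$.

\begin{lem} \label{comparison}
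\textup{(a)} For a $B$-flat $S$-module $F$, the map $\alpha$ is
a quasi-isomorphism. \par
\textup{(b)} For an $A$-injective $R$-module $J$, the map $\beta$ is
a quasi-isomorphism.
\end{lem}

\begin{proof}
 Let $U$ and $V$ be the cones of $\alpha$ and~$\beta$; they are bounded
functors.

 Choose an exact sequence $0\to F'\to P\to F\to0$ with $P$ free
over~$S$.
 Then $F'$ is $B$-flat.
 The sequence remains exact under $\Phi$, as $F$ is $B$-flat, and under
$\Phi_T$ by~(iv).
 The complex $U(P)$ is acyclic by~(v), so $H^iU(F)\simeq H^{i+1}U(F')$.
 Repeating this, we reach a degree in which $U$ vanishes.
 Hence $H^iU(F)=0$.

 Similarly, choose $0\to J\to K\to J'\to0$ with $K$ injective over~$R$.
 This sequence splits over $A$, so $J'$ is $A$-injective and the sequence
remains exact under $\Psi$; it remains exact under $\Psi_T$ by~(iv).
 The complex $V(K)$ is acyclic by~(v), because
$\Psi K=\Hom_R(R\ot_AD^\bu,K)$.
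 So $H^iV(J)\simeq H^{i-1}V(J')$, and we conclude in the same way.
\end{proof}

 We can now prove \cite[Theorem~5.6]{Pfp}.

\begin{thm} \label{main}
 Let $A$ be a left coherent ring over which fp-injective left modules
have finite injective dimensions, and $B$ a right coherent ring.
 Let $A\to R$ and $B\to S$ be ring homomorphisms making $R$ a flat right
$A$-module and $S$ a flat left $B$-module.
 For any relative dualizing complex $D^\bu\to T^\bu$, the derived functors
$$
 \boR\Hom_R(T^\bu,{-})\colon\sD^\sico_A(R\modl)\ \rightleftarrows\
 \sD^\sictr_B(S\modl):T^\bu\ot_S^\boL{-},
$$
computed on complexes of $A$-injective and of $B$-flat modules,
respectively, are well defined and are mutually inverse triangulated
equivalences.
\end{thm}

\begin{proof}
 Let $F^\bu\in\sF$ and $J^\bu\in\sJ$, and let
$f\colon\Phi_TF^\bu\to J^\bu$ have adjoint
$f^\sharp\colon F^\bu\to\Psi_TJ^\bu$.
 Then $f\alpha\colon\Phi F^\bu\to J^\bu$ has adjoint
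$\beta f^\sharp\colon F^\bu\to\Psi J^\bu$.
 By Lemmas~\ref{comparison} and~\ref{termwise}, $\alpha$~is
a co-equivalence and $\beta$~is a contra-equivalence.
 So Theorem~\ref{criterion} gives
\begin{equation} \label{quillen}
 f\text{ is a weak equivalence}\iff
 f^\sharp\text{ is a weak equivalence.} \tag{$*$}
\end{equation}
 The rest is formal.

 Taking $J^\bu=0$ in~\eqref{quillen}, we see that $\Phi_T$ sends
$B$-contraacyclic objects of $\sF$ to $A$-coacyclic complexes.
 Taking $F^\bu=0$, we see that $\Psi_T$ sends $A$-coacyclic objects of
$\sJ$ to $B$-contraacyclic complexes.
 By Lemma~\ref{resolutions}, the two semiderived categories are
equivalent to the localizations of $\sF$ and $\sJ$ at weak equivalences.
 We thus obtain triangulated functors $\boL\Phi_T$ and $\boR\Psi_T$
between them, which agree with $\Phi_T$ on $\sF$ and with $\Psi_T$
on~$\sJ$.

 For each $F^\bu\in\sF$, choose a weak equivalence
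$f\colon\Phi_TF^\bu\to J^\bu$ with $J^\bu\in\sJ$.
 By~\eqref{quillen},
$$
 \eta_F=\boR\Psi_T(f)^{-1}\circ f^\sharp\colon
 F^\bu\rarrow\boR\Psi_T(\Phi_TF^\bu)
$$
is an isomorphism in $\sD^\sictr_B(S\modl)$.
 To check naturality, let $u\colon F^\bu\to F_1^\bu$ be a morphism
in~$\sF$, and let $f_1\colon\Phi_TF_1^\bu\to J_1^\bu$ be the chosen weak
equivalence.
 The Ore condition and Lemma~\ref{resolutions}(a) give
$J_2^\bu\in\sJ$, a morphism $v\colon J^\bu\to J_2^\bu$, and a weak
equivalence $s\colon J_1^\bu\to J_2^\bu$ with $vf=sf_1\Phi_T(u)$ in
$\Hot(R\modl)$.
 By adjunction, $\Psi_T(v)f^\sharp=\Psi_T(s)f_1^\sharp u$, that is,
$$
 \boR\Psi_T(sf_1)\circ\boR\Psi_T(\Phi_Tu)\circ\eta_F
 =\boR\Psi_T(sf_1)\circ\eta_{F_1}\circ u.
$$
 Cancelling the isomorphism $\boR\Psi_T(sf_1)$ shows that $\eta$ is
natural on $\sF$, hence on its localization.
 The case $u=\mathrm{id}$ shows that $\eta_F$ does not depend on~$f$,
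so $\eta$ commutes with shifts.
 Thus $\mathrm{Id}\simeq\boR\Psi_T\circ\boL\Phi_T$.

 This argument used only the adjunction, \eqref{quillen}, and
Lemma~\ref{resolutions}.
 Passing to the opposite categories preserves these data and interchanges
$(\Phi_T,\sF)$ with $(\Psi_T,\sJ)$.
 So it also gives $\boL\Phi_T\circ\boR\Psi_T\simeq\mathrm{Id}$.
\end{proof}

 For $R=A$, $S=B$, and $T^\bu=D^\bu$, conditions (iv--v) hold
automatically, and Theorem~\ref{main} becomes the equivalence between
the coderived category of $A$-modules and the contraderived category of
$B$-modules of \cite[Theorem~4.5]{Pfp}.

\end{document}
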